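\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\p{\mathsf p}
\newcommand\ch{\operatorname{ch}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\rk{\operatorname{rank}}
\newcommand\len{\operatorname{length}}
\newcommand\dv{\operatorname{div}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Irregular normal surfaces]{Irregular normal surfaces in $\PP^3$ and\\ the genus of their singularities}
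\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\PP^3$ be a surface of degree $d$ with isolated singularities whose resolution is irregular.

Using wall-crossing in tilt stability, we prove that the geometric genera of the singular points of $S$ add up to at least $d^3/36$. We find the exact minimum for every even $d\ge4$, and show that a surface attaining $d^3/36$ is given by a Weierstrass equation.

The same leading term is optimal on every smooth projective threefold with Picard group $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\PP^3$ be a complex surface of degree $d$ with isolated singularities, or equivalently a normal one, and let $\pi\colon Y\to S$ be a resolution. Set
\[
q(S):=h^1(Y,\cO_Y)\qquad\text{and}\qquad
\p(S):=\len R^1\pi_*\cO_Y=\sum_{x\in\Sing S}p_g(S,x).
\]
We call $S$ \emph{irregular} if $q(S)>0$. Since $b_3(S)=2q(S)$, this says that the hypersurface $S$ has defect. It also says that the class group of $S$ is not finitely generated. As $H^1(S,\cO_S)=0$, irregularity can only come from the singular points. In this paper we determine how singular an irregular surface has to be.

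\begin{Thm}\label{main}
Let $S\subset\PP^3$ be an irregular normal surface of degree $d\ge3$, and put $n:=\lceil d/6\rceil$.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{bound}
\p(S)\ \ge\ \frac{d\,n\,(d-2n)}{4}\ \ge\ \frac{d^3}{36}\,.
\end{equation}
\item[(ii)] For every even $d\ge4$, some such $S$ attains the first inequality. For every odd $d\ge7$, some such $S$ has $\p(S)=d^3/36+O(d^2)$.
\item[(iii)] If $\p(S)=d^3/36$, then $d=6n$, $q(S)=1$, and $S$ has an equation
\[
f_3^2\ =\ f_2^3+\lambda f_2f_1^4+\mu f_1^6
\]
where $f_i$ is a form of degree $in$ and $\lambda,\mu\in\C$ satisfy $4\lambda^3+27\mu^2\neq0$.
\end{enumerate}
\end{Thm}

No assumption is made on the type of the singularities. Since $\chi(\cO_Y)=\chi(\cO_S)-\p(S)$, the theorem is also a Castelnuovo-type bound
\[
p_a(Y)\ \le\ \binom{d-1}{3}-\frac{d^3}{36}
\]
for the arithmetic genus of an irregular surface with a normal model of degree $d$ in $\PP^3$.

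The dependence of the irregularity on the position of the singular points was studied by Zariski \cite{Za} for cyclic multiple planes, and that of the defect by Dimca \cite{Di} for hypersurfaces of any dimension. Special classes of normal surfaces are treated in \cite{Um,EPS}. For nodal threefolds in $\PP^4$, Cheltsov \cite{Ch} proved that defect requires $(d-1)^2$ nodes, and Theorem \ref{main} answers the corresponding question for surfaces. For arbitrary isolated singularities, the earlier bounds we know of are linear in $d$. Classically, $q(S)$ measures the failure of the adjoint scheme, which has length $\p(S)$, to impose independent conditions on forms of degree $d-4$. This gives $\p(S)\ge d-2$. Lindner \cite{Li} proved a linear lower bound for the total Tjurina number of a hypersurface with defect.

One special case of the cubic bound was known. If $\{f=0\}\subset\PP^2$ is a curve of degree $d$ whose singularities are nodes and $c$ cusps, then the surface $w^d=f$ has $\p=c\lfloor d/6\rfloor$. So by \eqref{bound} it can be irregular only if $c\ge d^2/6$. For irreducible curves without nodes, this also follows from Nori's theorem \cite{No}.

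\medskip
\textbf{Method.} Each $L\in\Pic^0(Y)$ defines a reflexive sheaf $F_L$ on $S$, which we regard as a sheaf of rank zero on $\PP^3$. When $\p(S)$ is small, the Bogomolov--Gieseker type inequality of \cite{BMT,Ma} forces $F_L$ to be destabilised along a large wall, and hence by a subobject of rank one. This way of controlling walls for torsion sheaves is due to Toda \cite{To}, Feyzbakhsh--Thomas \cite{FT} and Feyzbakhsh \cite[Proposition 3.1]{Fe}; see also \cite{BBMT,MS}.

The subobject singles out a rational section $\sigma_L$ of a twist $F_L(s)$. We then use the group law of $\Pic^0(Y)$ twice. Together with a lemma of Smith--Vogt \cite{SV}, it shows that $\sigma_L$ has no poles. Next, it gives two different factorisations of a product of six such sections, which forces $6s\ge d$. The wall then yields $\p(S)\ge ds(d-2s)/4$.

\subsection*{Other threefolds}
The argument uses little about $\PP^3$. With the recent inequality of Li--Liu--Perry--Zhao \cite{LLPZ}, which is not needed for Theorem \ref{main}, it gives a Lefschetz theorem for singular divisors.

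\begin{Thm}\label{general}
Let $X$ be a smooth complex projective threefold with $\Pic(X)=\Z.H$ and $H$ ample. There is a constant $\kappa=\kappa(X)\ge0$ such that every irregular normal surface $S\in|dH|$ satisfies
\[
\p(S)\ \ge\ \Big(\frac{d^3}{36}-\kappa d\Big)H^3 .
\]
One can take $\kappa=0$ if $X$ satisfies the conjecture of \cite{BMT}. The coefficient $1/36$ is optimal for every $X$.
\end{Thm}

\subsection*{Outlook}
For odd $d$, Theorem \ref{main} gives the minimum of $\p(S)$ only up to $O(d^2)$. We do not treat non-normal surfaces, where the conductor breaks the symmetry between $F_L$ and $F_{L^{-1}}$ used in Lemma \ref{product}.

\section{Tilt stability \& the $\ch_3$-inequality}

Let $(X,H)$ be as in Theorem \ref{general} and fix $d\ge1$. We only need the tilt stability conditions of \cite{BMT,BMS} with $B$-field $-\frac d2H$. For $E\in D^b(X)$ put
\[
v_i(E)\ :=\ \frac{1}{H^3}\,H^{3-i}.\big(\ch(E)\,e^{dH/2}\big)_i\,,
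\qquad\text{so that}\qquad
v_i(\cO_X(j))=\frac{(j+d/2)^i}{i!}\,.
\]
The slope of a sheaf is $\ch_1\!.H^2/(\ch_0H^3)$, or $+\infty$ for a torsion sheaf. Let $\cA\subset D^b(X)$ be the abelian category of complexes $E$ with cohomology in degrees $-1$ and $0$, such that the Harder--Narasimhan slopes of $\cH^{-1}(E)$ are $\le-\frac d2$ and those of $\cH^0(E)$ are $>-\frac d2$. A subobject in $\cA$ of a sheaf is again a sheaf. For $\alpha>0$ set
\[
\theta_\alpha:=v_2-\tfrac12\alpha^2v_0,\qquad \nu_\alpha:=\theta_\alpha/v_1,
\]
with $\nu_\alpha=+\infty$ when $v_1=0$. An object $E\in\cA$ is \emph{$\nu_\alpha$-semistable} if $\nu_\alpha(G)\le\nu_\alpha(E/G)$ for all subobjects $0\ne G\ne E$.

The following facts are standard. See \cite[Section 3]{BMT} and \cite[Theorem 3.5, Corollary 3.11, Appendix B]{BMS}, as well as \cite[Lemma 2.4]{Fe} for the second half of (c) and \cite[Proposition 5.1.3]{BMT} for (e).

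\begin{Prop}\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] The category $\cA$ is noetherian, and $v_1(E)\in\frac12\Z_{\ge0}$ for $E\in\cA$. If $v_1(E)=0$ then $\theta_\alpha(E)\ge0$, with equality only for zero-dimensional sheaves.
\item[(b)] A $\nu_\alpha$-semistable object satisfies $v_1^2\ge2v_0v_2$.
\item[(c)] The line bundle $\cO_X(j)$, for $j>-\frac d2$, is $\nu_\alpha$-semistable for all $\alpha$. A torsion-free sheaf of rank one on an integral surface in $X$ is $\nu_\alpha$-semistable for $\alpha\gg0$.
\item[(d)] Suppose $E$ is $\nu_\rho$-semistable of finite slope, but is not $\nu_\alpha$-semistable for $\alpha<\rho$. Then $E$ has a subobject $G$ with $\nu_\rho(G)=\nu_\rho(E)$ and $\nu_\alpha(G)>\nu_\alpha(E)$ for $\alpha<\rho$.
\item[(e)] If $E$ is $\nu_\alpha$-semistable of slope $0$, then its derived dual $E^\vee$ fits in an exact triangle
\[
B\longrightarrow E^\vee(-d)[1]\longrightarrow Q[-1]
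\]
where $B\in\cA$ is $\nu_\alpha$-semistable of slope $0$ and $Q$ is a zero-dimensional sheaf. Here $v_0(B)=-v_0(E)$ and $v_1(B)=v_1(E)$.
\end{enumerate}
\end{Prop}

We use the inequality for $\ch_3$ only in rank zero.

\begin{Thm}[{\cite{Ma}, \cite[Theorem 1.1]{LLPZ}}]\label{BG}
There is a constant $\kappa=\kappa(X)\ge0$, independent of $d$ and $\alpha$, such that every $\nu_\alpha$-semistable $E\in\cA$ with $v_0(E)=v_2(E)=0<v_1(E)$ satisfies
\[
v_3(E)\ \le\ \Big(\frac{\alpha^2}{6}+\kappa\Big)v_1(E).
\]
For $X=\PP^3$ this holds with $\kappa=0$.
\end{Thm}

The conjecture of \cite{BMT} implies this statement with $\kappa=0$. From now on $\kappa$ is any constant for which it holds, and $\kappa=0$ for $\PP^3$.

\subsection*{Objects of slope zero}
Let $\cP_\alpha\subset\cA$ consist of the objects $E$ with $\theta_\alpha(E)=0$ and $\theta_\alpha(G)\le0$ for all subobjects $G$. It is closed under kernels, cokernels and direct sums. A subobject or quotient of an object of $\cP_\alpha$ lies in $\cP_\alpha$ as soon as $\theta_\alpha$ vanishes on it.

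By Proposition \ref{facts}(a), the $\nu_\alpha$-semistable objects of slope $0$ are the non-zero objects of $\cP_\alpha$ with no non-zero zero-dimensional subobject. Given $E\in\cP_\alpha$, we divide by its maximal zero-dimensional subobject and apply Proposition \ref{facts}(b) to get
\begin{equation}\label{width}
v_1(E)\ \ge\ \alpha\,|v_0(E)|\qquad\text{for all }E\in\cP_\alpha .
\end{equation}

The next lemma is the estimate of \cite{To,FT,Fe,MS} in the form we need.

\begin{Lem}\label{radius}
Let $F\neq0$ be a pure two-dimensional sheaf lying in some $\cP_\alpha$, and put $\rho=\rho(F):=\inf\{\alpha>0: F\in\cP_\alpha\}$.
\begin{enumerate}
\item[(a)] If $\rho>0$, then $F\in\cP_\rho$, and $F$ has a subobject of positive rank in $\cP_\rho$. Every subobject $G\in\cP_\rho$ of $F$ satisfies $2\rho\rk G\le v_1(F)$.
\item[(b)] We have $\rho\le\frac12v_1(F)$ and $v_3(F)\le\big(\frac16\rho^2+\kappa\big)v_1(F)$.
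\end{enumerate}
\end{Lem}

\begin{proof}
Subobjects of $F$ are sheaves, so $\theta_\alpha$ of a subobject is continuous and non-increasing in $\alpha$. Hence $F\in\cP_\alpha$ for all positive $\alpha\ge\rho$. Being pure, $F$ is $\nu_\alpha$-semistable for these $\alpha$, and Theorem \ref{BG} gives the bound on $v_3(F)$.

If $\rho>0$, the subobject in Proposition \ref{facts}(d) has positive rank and lies in $\cP_\rho$. Adding \eqref{width} for $G$ and $F/G$ gives $2\rho\rk G\le v_1(F)$. In particular $2\rho\le v_1(F)$.
\end{proof}

\section{Walls for numerically trivial classes}\label{walls}

Let $S\in|dH|$ be an irregular normal surface, and let $\pi\colon Y\to S$ be a resolution which is an isomorphism over the smooth locus. Throughout this section we assume
\begin{equation}\label{small}
\p(S)\ <\ \Big(\frac{d^3}{32}-\kappa d\Big)H^3 .
\end{equation}
Fix $m$ with $mH$ very ample and a general surface $W\in|mH|$. Then $C:=W\cap S$ is a smooth connected curve disjoint from $\Sing S$, so we may also regard it as a curve in $Y$. There it is nef and big, so $H^1(Y,\cO_Y(-C))=0$. Thus the restriction map
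\begin{equation}\label{finite}
P:=\Pic^0(Y)\longrightarrow\Pic^0(C)\quad\text{has finite kernel.}
\end{equation}

For $L\in P$, let $F_L$ be the reflexive hull of $\pi_*L$ on $S$, viewed as a sheaf on $X$. Its restriction to $W$ is a line bundle of degree zero on $C$, so $v_i(F_L)=v_i(\cO_S)$ for $i\le2$. Moreover
\[
\chi(F_L)\ \ge\ \chi(\pi_*L)\ =\ \chi(\cO_Y)+\len R^1\pi_*L\ =\ \chi(\cO_S)-\p(S)+\len R^1\pi_*L .
\]
Since $K_X$ is a multiple of $H$, Riemann--Roch gives
\begin{equation}\label{class}
(v_0,v_1,v_2)(F_L)=(0,d,0),\qquad
v_3(F_L)\ \ge\ \frac{d^3}{24}-\frac{\p(S)-\len R^1\pi_*L}{H^3}\,.
\end{equation}
By \eqref{small} we get $v_3(F_L)>\frac{d^3}{96}+\kappa d$. Lemma \ref{radius} applies to $F_L$ by Proposition \ref{facts}(c), and its part (b) shows that
\begin{equation}\label{large}
\rho:=\rho(F_L)\ >\ d/4 .
\end{equation}
So by part (a), every subobject of $F_L$ in $\cP_\rho$ has rank at most one.

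\begin{Def}
A torsion-free sheaf $A\in\cP_\rho$ of rank one is \emph{minimal} if $A/G$ is a zero-dimensional sheaf for every non-zero subobject $G\in\cP_\rho$ of $A$.
\end{Def}

A non-zero map from a minimal sheaf to a $\nu_\rho$-semistable object of slope $0$ is injective in $\cA$, since otherwise its image would be zero-dimensional. A minimal sheaf has the form $I_\Gamma(-s)$ with $s\in\Z$ and $\dim\Gamma\le1$. A non-zero map $I_\Gamma(-s)\to F_L$ is multiplication by a non-zero rational section of $F_L(s)$ on $S$.

\begin{Prop}\label{minimal}
There is a non-zero map from a minimal sheaf $I_\Gamma(-s)$ to $F_L$. The integer $s$ depends only on $L$, and so does the corresponding rational section $\sigma_L$ of $F_L(s)$, up to a scalar. We have $s<\frac d2$, and the divisor of poles $Z_L$ of $\sigma_L$ satisfies
\begin{equation}\label{poles}
Z_L.H\ \le\ \Gamma.H\ =\ \tfrac12\Big(\big(\tfrac d2-s\big)^2-\rho^2\Big)H^3 .
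\end{equation}
\end{Prop}

\begin{proof}
Among the non-zero subobjects of $F_L$ in $\cP_\rho$, choose $A$ with $v_1(A)$ smallest. One of these subobjects has positive rank, and \eqref{width} applied to its quotient shows that $v_1(A)<d$.

The kernel of the map of sheaves $A\to F_L$ is $\cH^{-1}(F_L/A)$, which is torsion-free. So the torsion subsheaf of $A$ embeds in $F_L$. It has $v_1\le v_1(A)<d$, whereas every non-zero subsheaf of $F_L$ has $v_1=d$. Hence $A$ is torsion-free, and so has rank one. It is minimal by our choice and Proposition \ref{facts}(a).

Write $A=I_\Gamma(-s)$. Then $s<\frac d2$ because $A\in\cA$, and the equality in \eqref{poles} says that $\theta_\rho(A)=0$. The inequality holds because $I_\Gamma\cdot\cO_S\subset\cO_S(-Z_L)$.

For uniqueness, let $\phi\colon A\to F_L$ and $\phi'\colon A'\to F_L$ be non-zero maps from any two minimal sheaves. Both are injective in $\cA$. The image of $(\phi,-\phi')\colon A\oplus A'\to F_L$ has rank at most one, so its kernel $K\in\cP_\rho$ is non-zero. The projections $K\to A$ and $K\to A'$ are injective, so their cokernels are zero-dimensional. Thus $A$ and $A'$ are isomorphic away from finitely many points, compatibly with $\phi$ and $\phi'$. The isomorphism extends to their double duals. So they have the same $s$, and the two rational sections are proportional.
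\end{proof}

\subsection*{Generic line bundles}
Fix a countable algebraically closed field $k\subset\C$ over which $X$, $H$, $S$, $\pi$ and $W$ are defined. Call $L\in P(\C)$ \emph{generic} if it lies over the generic point of the $k$-variety $P$, and write $k(L)\subset\C$ for its field of definition. The group $\Aut(\C/k)$ acts transitively on the generic points. It also acts on $D^b(X)$, preserving $\cA$ and the $v_i$.

By the uniqueness in Proposition \ref{minimal}, the assignment $L\mapsto\dv\sigma_L$ commutes with this action. Thus $\rho$ and $s$ are the same for all generic $L$, and from now on they denote these common values. Moreover $\dv\sigma_L$ is fixed by $\Aut(\C/k(L))$, so it is defined over $k(L)$. If $L$ is generic then so is $L^{-1}$.

\begin{Lem}\label{product}
For generic $L$, the rational section $\sigma_L\sigma_{L^{-1}}$ of $\cO_S(2s)$ is the restriction of some $t_L\in H^0(X,\cO_X(2s))$. In particular $s\ge0$.
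\end{Lem}

\begin{proof}
Let $A\to F_L$ and $A'\to F_{L^{-1}}$ be non-zero maps from minimal sheaves. Their product is a map $A\otimes^{\mathbf L}A'\to\cO_S$. The obstruction to lifting it to $\cO_X$ lies in
\[
\Hom\big(A\otimes^{\mathbf L}A',\,\cO_X(-d)[1]\big)\ =\ \Hom\big(A,\,A'^\vee(-d)[1]\big).
\]
Take the triangle $B\to A'^\vee(-d)[1]\to Q[-1]$ of Proposition \ref{facts}(e). We have $\Hom(A,Q[-1])=0$. A non-zero map $A\to B$ would be injective in $\cA$. As $v_1(B)=\frac d2-s=v_1(A)$, its cokernel would be an object of $\cP_\rho$ with $v_1=0$ and $v_0=-2$, contradicting \eqref{width}.

So the obstruction group vanishes, and we obtain a lift $A\otimes A'\to\cO_X$. This is a section of $(A\otimes A')^*=\cO_X(2s)$ which restricts to $\sigma_L\sigma_{L^{-1}}\neq0$.
\end{proof}

To remove the poles we need a result of Smith and Vogt \cite{SV}, which builds on ideas of Abramovich--Harris and Lazarsfeld. We include the short proof. As usual, $W_e(C)\subset\Pic^e(C)$ is the locus of line bundles with a non-zero section.

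\begin{Lem}\label{SV}
Let $C$ be a smooth ample curve on a smooth projective surface $W$ with $h^1(\cO_W)=0$. If $W_e(C)$ contains a translate $B$ of an abelian subvariety of positive dimension, then $e\ge C^2/9$.
\end{Lem}

\begin{proof}
Take the smallest $e$ for which such a $B$ exists, and suppose $e<C^2/9$. By minimality, for each $x\in C$ a general $b\in B$ has $h^0(b(-x))=0$. Any $\beta\in B+B\subset\Pic^{2e}(C)$ is a product of two such members of $B$, so $\beta$ is base point free.

Choose a surjection $\cO_W^{\oplus2}\to\beta$. Its kernel $V$ is a vector bundle with $c_1=-C$ and $c_2=2e$, so $c_1^2>4c_2$. Bogomolov's theorem gives a saturated subsheaf $\cO_W(-E)\subset V$ with $C-2E$ in the positive cone. Put $y:=E.C$. Then $y<C^2/2$ and $E.(C-E)\le 2e$.

The map $\cO_W(-E)\to\cO_W^{\oplus2}$ does not vanish on $C$, since $y<C^2$. On $C$ it factors through $\ker(\cO_C^{\oplus 2}\to\beta)=\beta^{-1}$. Hence $\cO_C(E)\otimes\beta^{-1}\in W_{y-2e}(C)$, and $y\ge2e>0$. By the Hodge index theorem,
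\[
y-2e\ \le\ E^2\ \le\ y^2/C^2 .
\]
Since $2e<\frac29C^2$ and $y<\frac12C^2$, this forces $y<\frac13C^2$. Then $y-2e<y/3$, that is, $y-2e<e$.

The group $\Pic(W)$ is countable, and for each $E$ the condition $h^0(\cO_C(E)\otimes\beta^{-1})>0$ is closed in $\beta$. So one $E$ works for all $\beta\in B+B$. This contradicts the minimality of $e$.
\end{proof}

\begin{Prop}\label{nopoles}
For generic $L$, the section $\sigma_L$ is regular and spans $H^0(F_L(s))$. Moreover $\rho=\frac d2-s$ and $s<\frac d4$.
\end{Prop}

\begin{proof}
\textbf{Step 1.} We claim that $Z_L$ and $Z_{L^{-1}}$ are linearly equivalent. Let $\widetilde Z_L\subset Y$ be the strict transform of $Z_L$. The class of $\cO_Y(\widetilde Z_L)$ is a $k(L)$-point of the Picard scheme of $Y$. It therefore defines a rational map $\psi$ from $P$ to a component of this scheme, with $\psi(L')=\cO_Y(\widetilde Z_{L'})$ for all generic $L'$. A rational map between abelian varieties is a homomorphism followed by a translation, so $\psi(P)$ is a translate of an abelian subvariety.

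Its restriction to $C$ lies in $W_e(C)$, where $e=m\,Z_L.H$. Using \eqref{large}, \eqref{poles} and $0\le s<\frac d2$, we find
\[
e\ <\ \frac m2\Big(\frac{d^2}4-\frac{d^2}{16}\Big)H^3\ =\ \frac3{32}\,C^2\ <\ \frac19\,C^2,
\]
where $C^2=md^2H^3$ is computed on $W$. Also $h^1(\cO_W)=h^1(\cO_X)=0$. By Lemma \ref{SV} and \eqref{finite}, $\psi$ is constant. This proves the claim.

\textbf{Step 2.} Choose a rational function $\varphi$ on $S$ with $\dv\varphi=Z_L-Z_{L^{-1}}$. The poles of $\varphi\sigma_L$ are bounded by $Z_{L^{-1}}$. So multiplication by $\varphi\sigma_L$ maps the minimal sheaf attached to $L^{-1}$ into $F_L$. By the uniqueness in Proposition \ref{minimal}, $\varphi$ is constant, so $Z_L=Z_{L^{-1}}$. Then $\sigma_L\sigma_{L^{-1}}$ has a pole along every component of $Z_L$, and Lemma \ref{product} gives $Z_L=0$.

\textbf{Step 3.} We now have a non-zero map $\cO_X(-s)\to F_L$ of $\nu_\rho$-semistable objects, so $\theta_\rho(\cO_X(-s))\le0$. This means $\frac d2-s\le\rho$, and equality holds by \eqref{poles}. So $s<\frac d4$ by \eqref{large}. Finally, any non-zero section of $F_L(s)$ gives a non-zero map $I_\Gamma(-s)\to F_L$, so it is proportional to $\sigma_L$.
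\end{proof}

\section{The lower bound}\label{lower}

We keep assumption \eqref{small} until the end of Proposition \ref{inequality}. For generic $L$ write $D_L:=\dv\sigma_L$. This is an effective Weil divisor on $S$ with $\cO_S(D_L)\cong F_L(s)$.

Fix a generic point $(L,M)$ of $P\times P$ and put $N:=(L\otimes M)^{-1}$. Any two of the fields $k(L)$, $k(M)$, $k(N)$ are algebraically independent over $k$, so their algebraic closures in $\C$ meet in $k$. Since $3s<d$, Kodaira vanishing gives $H^1(X,\cO_X(3s-d))=0$. So there are $r,r'\in H^0(X,\cO_X(3s))$ with
\[
r|_S=\sigma_L\sigma_M\sigma_N,\qquad r'|_S=\sigma_{L^{-1}}\sigma_{M^{-1}}\sigma_{N^{-1}} .
\]
The sections $rr'$ and $t_Lt_Mt_N$ cut out the same divisor on $S$. We rescale $r'$ so that they agree on $S$.

\begin{Lem}\label{sextic}
The section $rr'-t_Lt_Mt_N$ of $\cO_X(6s)$ is non-zero. In particular $6s\ge d$.
\end{Lem}

\begin{proof}
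Suppose $rr'=t_Lt_Mt_N$ on $X$. Then we can write $\dv t_L=G+G'$, with effective divisors $G\le\dv r$ and $G'\le\dv r'$ on $X$. Restricting to $S$ gives
\begin{gather*}
G|_S+G'|_S=D_L+D_{L^{-1}},\\
G|_S\le D_L+D_M+D_N,\qquad G'|_S\le D_{L^{-1}}+D_{M^{-1}}+D_{N^{-1}} .
\end{gather*}
Let $\Delta$ be a component of $D_L+D_{L^{-1}}$ which is not defined over $k$. It is defined over $\overline{k(L)}$, so it is not a component of $D_{M^{\pm1}}$ or $D_{N^{\pm1}}$. Its multiplicities in $G|_S$ and $G'|_S$ are therefore at most those in $D_L$ and $D_{L^{-1}}$ respectively. By the first line, equality holds in both cases.

Hence every component of $D_L-G|_S$ is defined over $k$. Since $G$ is linearly equivalent to a multiple of $H$, the line bundle $L|_C\cong\cO_C(D_L-sH)$ is a $k$-point of $\Pic^0(C)$. By \eqref{finite}, $L$ is a $k$-point of $P$. This is impossible, as $L$ is generic and $\dim P>0$.

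So the section is non-zero. It vanishes on $S$, which gives $6s\ge d$.
\end{proof}

\begin{Prop}\label{inequality}
We have $\frac d6\le s<\frac d4$, and for generic $L$,
\[
\p(S)\ \ge\ \Big(\frac{d\,s\,(d-2s)}4-2\kappa s\Big)H^3+\len R^1\pi_*L .
\]
\end{Prop}

\begin{proof}
The bounds on $s$ are in Proposition \ref{nopoles} and Lemma \ref{sextic}.

Let $I\subset\cO_X$ be the ideal sheaf of the curve $D_{L^{-1}}$. Since $F_L\cong\cO_S(-D_{L^{-1}})(s)$, we have an exact sequence in $\cA$
\[
0\longrightarrow I(s)\longrightarrow F_L\longrightarrow\cO_X(s-d)[1]\longrightarrow0 .
\]
The section $t_L$ vanishes on $D_{L^{-1}}$, so it gives a second one,
\[
0\longrightarrow\cO_X(-s)\longrightarrow I(s)\longrightarrow T\longrightarrow0 .
\]
Here $T$ is a subsheaf of $\cO_{\{t_L=0\}}(s)$, so it is pure of dimension two, with $v_1(T)=2s$.

Because $\rho=\frac d2-s$, the function $\theta_\rho$ vanishes on $\cO_X(-s)$ and on $\cO_X(s-d)$. Thus $I(s)\in\cP_\rho$, and then $T\in\cP_\rho$. Lemma \ref{radius}(b) gives $\rho(T)\le s$ and $v_3(T)\le\frac13s^3+2\kappa s$. Each of $\cO_X(-s)$ and $\cO_X(s-d)[1]$ has $v_3=\frac16\rho^3$. Therefore
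\[
v_3(F_L)\ \le\ \frac{\rho^3+s^3}{3}+2\kappa s\ =\ \frac{d^3}{24}-\frac{d\,s\,(d-2s)}{4}+2\kappa s .
\]
Comparing with \eqref{class} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and of the inequality in Theorem \ref{general}]
The concave function $g(x):=dx(d-2x)/4$ is increasing on $[0,\frac d4]$ and has maximum $g(\frac d4)=\frac{d^3}{32}$. It satisfies $g(\frac d6)=g(\frac d3)=\frac{d^3}{36}$.

If \eqref{small} fails, then the inequality in Theorem \ref{general} and the first inequality in \eqref{bound} are immediate. If \eqref{small} holds, then Proposition \ref{inequality} gives $\frac d6\le n\le s<\frac d4$ and
\[
\p(S)\ \ge\ \big(g(n)-\kappa d\big)H^3\ \ge\ \Big(\frac{d^3}{36}-\kappa d\Big)H^3 .
\]
The second inequality in \eqref{bound} holds because $\frac d6\le n\le\frac d3$ for $d\ge3$.
\end{proof}

\section{Extremal surfaces}

\subsection*{Examples}
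Take integers $n_1,n_2,n_3\ge0$, not all zero, and general forms $k_1,k_2,k_3,g,h$ on $\PP^3$ with
\[
\deg k_i=n_i,\qquad \deg g=n_1+2n_2+3n_3,\qquad \deg h=n_1+n_2+2n_3 .
\]
Let $S$ be the surface of degree $d=3n_1+4n_2+6n_3$ defined by
\begin{equation}\label{example}
f\ :=\ k_1g^2+k_2h^3+k_1^3k_2^4k_3^6\ =\ 0 .
\end{equation}

\begin{Lem}\label{examples}
The surface \eqref{example} is normal and irregular, and
\[
\p(S)=(n_1+n_2+n_3)\deg g\,\deg h .
\]
\end{Lem}

\begin{proof}
Regard \eqref{example} as a hypersurface $V\subset\mathbb A^5$. Its singular locus is $\{g=h=k_1k_2k_3=0\}$. The five forms define a map $\mathbb A^4\setminus\{0\}\to\mathbb A^5$, and evaluation at each point is a surjective linear map on the space of choices. By generic smoothness, a general choice is transverse to the smooth locus of $V$ and to all coordinate subspaces.

So $S$ is singular exactly at the $(n_1+n_2+n_3)\deg g\deg h$ points where $g=h=k_1k_2k_3=0$. At each of them just one $k_i$ vanishes, and $k_i,g,h$ are local coordinates. After absorbing units, the singularity is
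\[
xy^2+z^3+x^3,\qquad y^2+xz^3+x^4\qquad\text{or}\qquad y^2+z^3+x^6 .
\]
These are simple elliptic, so each has $p_g=1$.

Now put $(x,y,z):=(k_2k_3h,\ g,\ k_1k_2^2k_3^3)$. These forms have the same degree, and $y^2z+x^3+z^3=k_2^2k_3^3f$. So they define a rational map from $S$ to a smooth plane cubic. It is non-constant, because $x$ and $z$ are linearly independent of degree less than $d$. Hence $S$ is irregular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and of optimality in Theorem \ref{general}]
For even $d\ge4$ we have $\frac d6\le n\le\frac d4$, so we may take $(n_1,n_2,n_3)=(0,\,3n-\frac d2,\,\frac d2-2n)$. Then $\deg g=\frac d2$ and $\deg h=\frac d2-n$, and Lemma \ref{examples} gives $\p(S)=dn(d-2n)/4$.

For odd $d\ge7$, take $n_1=1$ and write $d-3=4n_2+6n_3$ with $n_2\le2$. Then $\p(S)=d^3/36+O(d^2)$.

On any $X$, take $n_1=n_2=0$ and $n_3H$ very ample. The proof of Lemma \ref{examples}, with $\mathbb A^4$ replaced by the cone over $X$, gives irregular normal surfaces with $d=6n_3$ and $\p(S)=d^3H^3/36$.
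\end{proof}

\subsection*{The case of equality}
It remains to identify the surfaces with $\p(S)=d^3/36$.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Here \eqref{small} holds, so we may use the notation of Sections \ref{walls} and \ref{lower}. By Proposition \ref{inequality}, $d=6s$ and $R^1\pi_*L=0$ for generic $L$. By Lemma \ref{sextic}, $rr'-t_Lt_Mt_N$ is an equation of $S$.

\textbf{Step 1.} We claim that $D_L\cap D_M\subset\Sing S$. The equation of $S$ is irreducible, so $t_L$ and $r$ are coprime. The complete intersection $\{t_L=r=0\}$ contains $D_L$, and both curves have degree $6s^2=ds$, so they coincide. Thus $\cO_S(-D_L)$ is generated by $t_L$ and $r$. Dividing by $\sigma_L$, we see that $F_{L^{-1}}$ is generated by $\sigma_{L^{-1}}$ and $\sigma_M\sigma_N$. So $D_{L^{-1}}\cap D_M\subset\Sing S$. The claim follows, as $(L^{-1},M)$ and $(L,M)$ are conjugate over $k$. In particular no component of $D_L$ is defined over $k$, since it would also be a component of $D_M$.

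\textbf{Step 2.} Next we show that the Albanese map contracts every component of the strict transform $\widetilde D_L\subset Y$. Any point of $\widetilde D_L\cap\widetilde D_M$ lies on an exceptional curve of $\pi$. It is therefore defined over both $\overline{k(L)}$ and $\overline{k(M)}$, hence over $k$. After blowing up such points finitely many times, we may assume $\widetilde D_L\cap\widetilde D_M=\emptyset$.

We have $\cO_Y(\widetilde D_M)\cong M\otimes M_0$, where $M_0$ is $\pi^*\cO_S(s)$ twisted by an exceptional divisor and so is defined over $k$. Let $\Sigma$ be the normalisation of a component of $\widetilde D_L$. Then $M|_\Sigma\cong M_0^{-1}|_\Sigma$. The homomorphism $P\to\Pic^0(\Sigma)$ is defined over $\overline{k(L)}$. It sends $M$, which is generic over this field, to a point defined over this field. So it is zero, and dually $\Sigma$ maps to a point of the Albanese variety.

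\textbf{Step 3.} The components of $\widetilde D_L$ have infinitely many conjugates over $k$, so the Albanese map contracts infinitely many curves. Its image is thus a curve $B$. By \cite[Proposition V.15]{Be}, $B$ is smooth of genus $q(S)$ and $a\colon Y\to B$ has connected fibres. Each component of $\widetilde D_L$ lies over a point of $B$ not defined over $k$, so it is a whole smooth fibre. Hence $\widetilde D_L=a^*\delta$ for a non-zero effective divisor $\delta$ on $B$.

Some exceptional curve $E$ of $\pi$ dominates $B$. Otherwise $a$ would factor through $S$, and $H^1(\cO_B)$ would inject into $H^1(\cO_S)=0$. Since $H^1(E,L|_E)$ is a quotient of $R^1\pi_*L=0$, we get $1-p_a(E)=\chi(L|_E)\ge0$. So $B$ is an elliptic curve and $q(S)=1$. Proposition \ref{nopoles} now gives $\deg\delta=h^0(\cO_B(\delta))\le h^0(F_L(s))=1$.

\textbf{Step 4.} As $L\in a^*\Pic^0(B)$, there is a point $o\in B$ with $\cO_S(s)\cong a^*\cO_B(o)$ on the smooth locus of $S$. Choose sections of $\cO_B(o)$, $\cO_B(2o)$ and $\cO_B(3o)$ satisfying a Weierstrass equation of $(B,o)$. Their pullbacks extend to $S$ by normality, and lift to forms $f_1,f_2,f_3$ of degrees $s,2s,3s$. The form $f_3^2-f_2^3-\lambda f_2f_1^4-\mu f_1^6$ has degree $d$ and vanishes on $S$. It is non-zero, because $\PP^3$ has no non-constant rational map to $B$. So it is an equation of $S$.
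\end{proof}

\end{document}
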